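\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Sym}{Sym}

\title{Constant Swap Coboundary Expansion of Spherical Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

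\begin{document}
\maketitle

\begin{abstract}
The swap coboundary expansion of a complex $X$ is the coboundary expansion of the complex $F^rX$ formed by its $r$-faces. Dikstein and Dinur bounded it below by $\exp(-O(\sqrt r))$ for the $SL_{n+1}(\mathbb F_q)$-building, when $n>r^5$ and $q$ is large in terms of $n$. Recently Dikstein, Oppenheim and Valentiner-Branth obtained $r^{-O(1)}$ for Kac--Moody--Steinberg complexes.

We prove a lower bound that is an \emph{absolute constant}. It holds for every finite thick spherical building of rank at least $6(r+1)$, over every field and for every group of coefficients. The expansion and the rank requirement are both optimal up to constant factors. As a consequence, the LSV complexes and other quotients of affine buildings have constant swap cosystolic expansion once their dimension is a large enough multiple of $r+1$.
\end{abstract}

\tableofcontents

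\section{Introduction}

Agreement tests with small soundness on high dimensional expanders \cite{DDagr,BM,DDL,BLM}, and the nearly linear size PCPs built from them \cite{BMVY}, rely on topological expansion of a complex whose vertices are large faces. For a simplicial complex $X$ and $r\ge0$, the \emph{faces complex} $F^rX$ has the $r$-faces of $X$ as its vertices. Several $r$-faces span a face of $F^rX$ when they are pairwise disjoint and their union lies in $X$. A random face of $F^rX$ is obtained by drawing a top face of $X$ and then random disjoint $(r+1)$-subsets of it.

\begin{definition}[\cite{DDswap}]
$X$ has \emph{$(\beta,r)$-swap coboundary (cosystolic) expansion} if $F^rX$ is a $\beta$-coboundary (cosystolic) expander.
\end{definition}

For the complete complex, $\beta$ can be taken independent of $r$. For spherical buildings, which are the links of many bounded-degree high dimensional expanders, the known bounds decay with $r$, and Dikstein and Dinur \cite{DDswap} asked for the true rate. We show that there is no decay.

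\subsection{Coboundary and cosystolic expansion}

Let $X$ be a weighted complex and $\Gamma$ a group. A \emph{cochain} is a function $f$ from oriented edges to $\Gamma$ with $f(v,u)=f(u,v)^{-1}$. It \emph{satisfies} a triangle $uvw$ if $f(u,v)f(v,w)f(w,u)=1$. We write $\wt(\delta f)$ for the probability that a random triangle is not satisfied, and call $f$ a \emph{cocycle} if this probability is zero. Every $g:X(0)\to\Gamma$ gives a cocycle $\delta g(u,v)=g(u)g(v)^{-1}$, and such cocycles are called \emph{coboundaries}. The distance between two cochains is the probability that they differ on a random edge.

We say that $X$ is a \emph{$\beta$-coboundary expander} if for every $\Gamma$ and every $f$ there is a coboundary $z$ with
\[ \beta\cdot\dist(f,z)\le\wt(\delta f). \]
If $z$ is only required to be a cocycle, $X$ is a \emph{$\beta$-cosystolic expander}. A triangle has three edges, so $\beta$ is never larger than $3$.

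\subsection{Our contribution}

A spherical building $\cS$ is a partite complex, and its \emph{rank} is the number of colors. For a set $P$ of colors, $\cS^P$ denotes the subcomplex induced on the vertices with colors in $P$. The $SL_{n+1}(\mathbb F_q)$-building is the complex of flags in $\mathbb F_q^{n+1}$. It has rank $n$, and the color of a subspace is its dimension.

\begin{theorem}\label{thm:main}
There is an absolute constant $\beta_0>0$ with the following property. Let $\cS$ be a finite thick spherical building, let $r\ge0$, and let $P$ be a set of at least $6(r+1)$ colors. Then $\cS^P$ has $(\beta_0,r)$-swap coboundary expansion.

In particular, the $SL_{n+1}(\mathbb F_q)$-building has $(\beta_0,r)$-swap coboundary expansion for every prime power $q$ and every $n\ge6(r+1)$.
\end{theorem}

The main theorem of \cite{DDswap} gives $\exp(-O(\sqrt r))$ under the assumptions $n>r^5$ and $q>q_0(n)$. Theorem~\ref{thm:main} improves the bound and both assumptions. Only the constants can be improved further, since $F^r\cS$ has no triangles when $n<3(r+1)$. Our value of $\beta_0$ is very small, and we have not tried to optimize it.

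The local-to-global method turns this into a statement about bounded-degree complexes.

\begin{theorem}\label{thm:cosys}
There are absolute constants $C,\beta_1>0$ with the following property. Let $n\ge C(r+1)$. Let $X$ be a finite connected pure $n$-dimensional complex, with the uniform distribution on top faces, whose vertex links are thick spherical buildings. Then $X$ has $(\beta_1,r)$-swap cosystolic expansion. Moreover, if all $\Gamma$-valued cocycles on $X$ are coboundaries, then the same holds on $F^rX$.
\end{theorem}

This applies to the Ramanujan complexes of \cite{LSV} over any field. It also applies to the symplectic complexes of \cite{CL,DDL,BLM}, with the following consequence.

\begin{corollary}\label{cor:bounded}
For all $r$ and $m$ there is an infinite family of bounded-degree complexes that have $(\beta_1,r)$-swap coboundary expansion with respect to the group $\Sym(m)$.
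\end{corollary}

The degree depends on $r$ and $m$, but $\beta_1$ does not. The best previous bound we know of for a bounded-degree family is $\Omega(r^{-34})$ \cite{DOV}.

The core of the paper is Theorem~\ref{thm:colored}. It says that for \emph{any} three disjoint sets of colors, the tripartite complex of faces with these colors is a constant coboundary expander. Such a complex can have diameter of order $n$, so it need not have short cones. We use three tools instead.

The first is decay of correlations (Section~\ref{sec:decay}). Two faces of a random chamber whose colors are at distance $K$ in the Coxeter diagram have correlation $\exp(-\Omega(K))$. This is true over every field, however many vertices the two faces have.

The second is a cone construction for reducible buildings (Section~\ref{sec:cones}). It treats all isomorphic factors at once, so its cost is polynomial in the total size of the \emph{distinct} factors.

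The third, and the main new ingredient, is a form of the Gotlib--Kaufman (GK) decomposition that reduces errors (Section~\ref{sec:gk}). A GK decomposition covers a complex by pieces and records their overlaps in an agreement complex. Ordinarily the loss of the pieces is multiplied by the loss of the agreement complex, so iteration is expensive. We show that when the pieces are good samplers, the loss of the agreement complex comes with a tiny coefficient.

We apply this to sets of colors with spacing $2^j$, taking as agreement complex the one with spacing $2^{j+1}$. The pieces cost $2^{O(j)}$, while the coefficient is $\exp(-\Omega(2^j))$. So the total loss over all scales is bounded.

\subsection{Related work}

Swap expansion was introduced by Dikstein and Dinur \cite{DDagr,DDswap}, and a closely related notion by Bafna and Minzer \cite{BM}. Subexponential bounds were proved for symplectic buildings and their affine quotients in \cite{DDL,BLM}, and for variants of the Kaufman--Oppenheim complexes in \cite{OS}. Hopkins and Ray \cite{HR} proved the bound $\exp(-O(\sqrt r\log^2r))$ for the restriction of the flag complex to the middle dimensions. Theorem~\ref{thm:main} makes their bound constant as well. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV} proved the bound $\Omega(r^{-34})$ for Kac--Moody--Steinberg complexes whose dimension and field size are at least a polynomial in $r$, with coefficients in $\Sym(m)$ for $m$ below the characteristic. For $r=0$, a constant bound for the flag complex is in \cite{DDcob}.

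Our tools build on earlier ones. Cones go back to Gromov \cite{Gro} and were developed in \cite{LMM,KO,DDswap}; Kaufman and Oppenheim \cite{KO} related them to word problems. Product structure is also central in \cite{DOV}, through a decomposition lemma for Dehn functions. The GK decomposition is due to Gotlib and Kaufman \cite{GK}, and was made into a general theorem in \cite{DDswap}. Passing from color restrictions to the whole complex is an idea of \cite{DDcob,DDswap}, which we implement differently in order to allow linear rank.

Section~\ref{sec:decay} combines known techniques. These are the angle criterion for spectral gaps \cite{DJ,Kas}, the detectability lemma and its light-cone argument \cite{AALV,AAV}, and even/odd factorization as in \cite{CP}.

\subsection{Open questions}

Does the swap coboundary expansion of the flag complex tend to $1$ when $n$ grows and $r$ is fixed? Our method gives no reasonable numerical value. It is also natural to ask for a constant bound for the coset complexes of \cite{OS,DOV}. Their links are not buildings, and our cones do not apply to them.

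\section{Preliminaries}

All constants hidden in $O(\cdot)$ are absolute. Norms and inner products of random variables are taken in $L^2$.

\subsection{Spherical buildings}

From now on \emph{building} means a finite thick spherical building, possibly reducible. Let $\cS$ be a building with color set $I$, Weyl group $W$ and Coxeter matrix $(m_{st})$. Its \emph{diagram} is the graph on $I$ in which $s,t$ are adjacent when $m_{st}\ge3$, with edges labeled by $m_{st}$. For the flag complex the diagram is the path $1,\dots,n$.

Top faces are called \emph{chambers}. The letter $x$ always denotes a uniformly random chamber, and $x_A$ is its face of color $A\subseteq I$. The \emph{$J$-residue} of a chamber consists of the chambers that agree with it outside $J$. An \emph{$s$-panel} is an $\{s\}$-residue. We use the following standard facts. See \cite{AB} for the general theory, \cite{Par} for the counts in (B2), and \cite{FH} and \cite[\S6.5]{BCN} for (B3).

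\begin{enumerate}
\item[(B1)] The link $\cS_\sigma$ of a face of color $T$ is a building, with the diagram induced on $I\setminus T$. A building is the join of the buildings given by the components of its diagram. Hence, given $x_T$, the faces of $x$ indexed by the components of $I\setminus T$ are independent.
\item[(B2)] Any two chambers of a $J$-residue are connected by steps inside $s$-panels with $s\in J$. All $s$-panels have the same size $q_s+1\ge3$. The number of chambers at Weyl distance $w$ from a given chamber depends only on $w$.
\item[(B3)] Every component of the diagram has type $A_k$, $B_k$, $D_k$, $E_6$, $E_7$, $E_8$, $F_4$, $I_2(6)$ or $I_2(8)$. So it is a tree of maximal degree at most $3$ with at most one branching node. If $m_{st}=3$ then $q_s=q_t$. If $m_{st}\ge3$, the bipartite graph whose edges are the chambers of an $\{s,t\}$-residue has normalized second eigenvalue $\mu_{st}$, where
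\[ \mu_{st}^2=\frac{q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi/m_{st})}{(q_s+1)(q_t+1)} . \]
\item[(B4)] Fix a chamber $b$. On a $J$-residue, the Weyl distances from $b$ range over a coset $wW_J$. Exactly one chamber attains the shortest element of this coset, and it is called the \emph{projection} of $b$ to the residue.
\end{enumerate}

Given $b$, let $\pi_s(y)$ be the projection of $b$ to the $s$-panel of the chamber $y$. The first item below is the familiar action of the $0$-Hecke monoid. The claim is proven in Appendix~\ref{app}.

\begin{claim}\label{claim:proj}
\begin{enumerate}
\item The map $\pi_s$ is constant on $s$-panels, $\pi_s^2=\pi_s$, and for $s\ne t$ the two alternating products of $\pi_s,\pi_t$ of length $m_{st}$ are equal.
\item If $b$ and $y$ are independent uniform chambers, then $\pi_{s_k}\cdots\pi_{s_1}(y)$ is uniform for every fixed sequence $s_1,\dots,s_k$.
\end{enumerate}
\end{claim}

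\subsection{Colored faces complexes}

A \emph{triple} $\bc=(c_1,c_2,c_3)$ consists of three pairwise disjoint subsets of $I$, which may be empty. We write $\cup\bc$ for their union. The complex $F^{\bc}\cS$ is tripartite. Its $a$-th part consists of the faces of color $c_a$, and its random triangle is $(x_{c_1},x_{c_2},x_{c_3})$. For a cochain $f$ and a function $g$ on vertices, let $\err(f,g)$ be the probability that $f$ and $\delta g$ differ on at least one edge of this triangle.

\begin{definition}
The \emph{loss} $H(\cS,\bc)$ is the least $H\in[1,\infty]$ such that for every group $\Gamma$ and every cochain $f$ on $F^{\bc}\cS$ there is $g$ with $\err(f,g)\le H\wt(\delta f)$.
\end{definition}

If all three sets are empty, the complex is a single triangle and the loss is $1$. Let $\sigma$ be a face of color $T$, where $T$ may intersect $\cup\bc$. Conditioning on $x_T=\sigma$ gives a copy of the complex of the triple $(c_1\setminus T,c_2\setminus T,c_3\setminus T)$ in $\cS_\sigma$. We denote its loss by $H(\cS_\sigma,\bc)$.

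\subsection{Tools from previous works}

The next two theorems are needed only for Theorem~\ref{thm:cosys}. A complex is a \emph{$\lambda$-local spectral expander} if the graph underlying each link of dimension at least one, including the complex itself, has normalized second eigenvalue at most $\lambda$.

\begin{theorem}[\cite{Opp}]\label{thm:trickle}
If a complex of dimension at least $2$ is connected and all its vertex links have second eigenvalue at most $\lambda<1$, then its underlying graph has second eigenvalue at most $\lambda/(1-\lambda)$.
\end{theorem}

\begin{theorem}[\cite{DDcob}, as stated in {\cite[Section 2]{DDswap}}]\label{thm:ltg}
Let $Z$ be a $\lambda$-local spectral expander of dimension at least $3$ whose vertex links are $\beta$-coboundary expanders. Then $Z$ is a $\big(\frac{(1-\lambda)\beta}{24}-e\lambda\big)$-cosystolic expander.
\end{theorem}

\section{Decay of correlations}\label{sec:decay}

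Set $\theta=\sqrt{8/9}$, $\rho=\sqrt{9/(10-\theta)}<1$ and $\kappa=4/(1-\rho)$.

\begin{lemma}\label{lem:decay}
The following hold in every building.
\begin{enumerate}
\item Let $A,B\subseteq I$ be at distance at least $K\ge1$ in the diagram, and let $F$ be a real function of $x_A$. Then $\Var(\E[F\mid x_B])\le\rho^{2(K-1)}\Var(F)$.
\item Let $A,B$ be disjoint, and let $\varphi$ and $\psi$ be functions of $x_A$ and of $x_B$ with values in any set. Then some constant $\gamma$ satisfies $\Pr[\varphi\ne\gamma]\le\kappa\Pr[\varphi\ne\psi]$.
\item Let $A_1,\dots,A_N$ be pairwise disjoint, and let $F_j$ be a real function of $x_{A_j}$. Then $\Var(\sum_jF_j)\le\kappa\sum_j\Var(F_j)$.
\end{enumerate}
\end{lemma}

Links are buildings, and deleting nodes from the diagram does not decrease distances. So the lemma also holds after conditioning on any face $x_T$.

\begin{proof}
Let $E_s$ be the operator that averages a function on chambers over $s$-panels, and let $Q_s=1-E_s$. These are orthogonal projections. By (B1), $E_s$ and $E_t$ commute when $s,t$ are not adjacent.

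\emph{A spectral gap.} Let $s,t$ be adjacent. Since $q_s,q_t\ge2$, we have $q_s+q_t\le\frac49(q_s+1)(q_t+1)$. Also $2\sqrt{q_sq_t}\le q_s+q_t$, with equality when $m_{st}=3$, which is the only case where the cosine in (B3) is negative. Therefore
\[ \mu_{st}^2\le\tfrac49\big(1+\cos(2\pi/m_{st})\big)=\theta^2\cos^2(\pi/m_{st}). \]
By Jordan's lemma on two projections, the function space is an orthogonal sum of subspaces of dimension one or two that are invariant under $E_s$ and $E_t$, with the following property. On each two-dimensional summand, $E_s$ and $E_t$ project to two lines whose angle has cosine at most $\mu_{st}$ in absolute value. The same is then true of $Q_s$ and $Q_t$. On the one-dimensional summands $\langle Q_sF,Q_tF\rangle\ge0$. Summing and using Cauchy--Schwarz,
\[ \langle Q_sF,Q_tF\rangle\ge-\theta\cos(\pi/m_{st})\,\|Q_sF\|\,\|Q_tF\| . \]
This also holds for distinct non-adjacent $s,t$, where it says that the left side is nonnegative.

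As $W$ is finite, its cosine matrix is positive definite. That is, $\sum_{s\ne t}\cos(\pi/m_{st})a_sa_t\le\sum_sa_s^2$ for all real $a_s$. Hence $Q=\sum_sQ_s$ satisfies
\[ \|QF\|^2\ge(1-\theta)\sum_s\|Q_sF\|^2=(1-\theta)\langle F,QF\rangle, \]
and its nonzero eigenvalues are at least $1-\theta$. By (B2) its kernel consists of the constants. We conclude that
\begin{equation}\label{eq:gap}
(1-\theta)\Var(F)\le\sum_s\|Q_sF\|^2 .
\end{equation}

\emph{Even and odd colors.} The diagram is a forest, so we can split $I$ into independent sets $I_0,I_1$. Let $D_i=\prod_{s\in I_i}E_s$, which is the conditional expectation given $x_{I\setminus I_i}$. We claim that
\begin{equation}\label{eq:evenodd}
\|D_0D_1\|=\|D_1D_0\|\le\rho\quad\text{on functions of mean zero.}
\end{equation}
We follow \cite{AAV}. Let $F_0$ have mean zero and $D_0F_0=F_0$. List $I_1=\{t_1,\dots,t_k\}$ and put $F_j=E_{t_j}F_{j-1}$, so that $F_k=D_1F_0$. Fix $s\in I_0$, and note that $Q_sF_0=0$. The $j$-th step does not increase $\|Q_sF_j\|$ if $t_j$ is not adjacent to $s$, and otherwise increases it by at most $\|F_j-F_{j-1}\|$. For $s\in I_1$ we have $Q_sF_k=0$. Degrees in the diagram are at most $3$, so \eqref{eq:gap} and Cauchy--Schwarz give
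\[ (1-\theta)\|F_k\|^2\le9\sum_j\|F_j-F_{j-1}\|^2=9\big(\|F_0\|^2-\|F_k\|^2\big). \]
This proves \eqref{eq:evenodd}. By Jordan's lemma again, $\|D_0+D_1\|\le1+\rho$ on functions of mean zero. Thus every $F$ satisfies
\begin{equation}\label{eq:factor}
(1-\rho)\Var(F)\le\|F-D_0F\|^2+\|F-D_1F\|^2 .
\end{equation}

\emph{The three items.} Suppose $F$ is a function of $x_{A'}$, and $G$ is a function of $x_B$ with $B\cap A'=\emptyset$. The projection $D=\prod_{s\in I_i\cap A'}E_s$ satisfies $DF=D_iF$ and $DG=G$. Therefore
\begin{equation}\label{eq:light}
\langle D_iF,G\rangle=\langle F,G\rangle\qquad\text{and}\qquad\|F-D_iF\|=\|(1-D)(F-G)\|\le\|F-G\| .
\end{equation}
Moreover, by (B1), $D_iF$ depends only on the colors within distance one of $A'$.

For item 1, assume $\E F=0$ and let $G=\E[F\mid x_B]$. Apply $D_0$ and $D_1$ to $F$ alternately, $K$ times in total. Before each application, the current function depends only on colors outside $B$. So its inner product with $G$ never changes. By \eqref{eq:evenodd} the final function has norm at most $\rho^{K-1}\|F\|$. Hence $\|G\|^2=\langle F,G\rangle\le\rho^{K-1}\|F\|\|G\|$.

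For item 2, combine \eqref{eq:factor} and \eqref{eq:light} for the indicators of $\varphi=\gamma$ and of $\psi=\gamma$, and sum over $\gamma$. With $p_\gamma=\Pr[\varphi=\gamma]$, this gives $(1-\rho)(1-\sum_\gamma p_\gamma^2)\le4\Pr[\varphi\ne\psi]$. Finally, $\sum_\gamma p_\gamma^2\le\max_\gamma p_\gamma$.

For item 3, the $F_j$ are independent given $x_{I\setminus I_i}$, by (B1). So $F=\sum_jF_j$ satisfies $\|F-D_iF\|^2=\sum_j\|F_j-D_iF_j\|^2\le\sum_j\Var(F_j)$. Now use \eqref{eq:factor}.
\end{proof}

\section{Cones from projections}\label{sec:cones}

Fix a triple $\bc$. Give a color the \emph{label} $a$ if it lies in $c_a$, and the label $0$ if it lies outside $\cup\bc$. The \emph{pattern} of a component of the diagram is its isomorphism class as a Coxeter diagram with labeled nodes. Let $M(\cS,\bc)$ be the total number of nodes in the distinct patterns. A pattern that occurs many times is counted once.

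\begin{lemma}\label{lem:cones}
If $M=M(\cS,\bc)\ge1$, then $H(\cS,\bc)=O(M^4)$.
\end{lemma}

The paths of our cone are sequences of projections towards a random base chamber, and the contractions come from relations among these projections. Consider words whose letters are the nodes of a diagram. A \emph{move} exchanges a subword $ii$ with $i$, or exchanges the two alternating subwords in $i\neq j$ of length $m_{ij}$.

\begin{claim}\label{claim:word}
Consider a diagram with at most $M$ nodes, whose components have the types listed in (B3). There is a word $\Omega$ of length $O(M^2)$ such that, for every letter $i$, the word $i\Omega$ can be turned into $\Omega$ by $O(M^2)$ moves.
\end{claim}

We call such a word \emph{absorbing}. It is written down in Appendix~\ref{app}.

\begin{proof}[Proof of Lemma~\ref{lem:cones}]
Let $I'$ be the disjoint union of one copy of each pattern. Let $\phi:I\to I'$ map every component isomorphically onto its pattern. Fix for now a base chamber $b$. For $i\in I'$, let $y\cdot i$ be the result of applying to $y$ all the maps $\pi_s$ with $\phi(s)=i$. These maps belong to different components, so they commute. Words act one letter at a time, from left to right. By Claim~\ref{claim:proj}, applied in each component, moves do not change the action of a word.

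Say that a letter \emph{fixes} $a\in\{1,2,3\}$ if its label is not $a$. Such a letter does not change $y_{c_a}$. Any two letters fix a common $a$.

Let $\Omega$ be an absorbing word for $I'$, and let $\Omega_a$ be an absorbing word for the subdiagram of letters that fix $a$. We first note that
\begin{equation}\label{eq:depends}
y\cdot\Omega_a\ \text{ depends only on } y_{c_a}.
\end{equation}
Indeed, let $y,y'$ share an $s$-panel with $s\notin c_a$, and let $i=\phi(s)$. Then $y\cdot i=y'\cdot i$, so $y\cdot\Omega_a=y\cdot i\Omega_a=y'\cdot i\Omega_a=y'\cdot\Omega_a$. Now \eqref{eq:depends} follows from (B2).

Let $f$ be a cochain with $\wt(\delta f)=\eps$. Write $f_{aa'}(y)=f(y_{c_a},y_{c_{a'}})$ and $f_{aa}(y)=1$. Call $y$ \emph{good} if its triangle is satisfied. In that case $f_{aa'}(y)f_{a'a''}(y)=f_{aa''}(y)$ for all $a,a',a''$. For a letter $i$, let $a$ be the least index that it fixes, and define
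\[ \tau(y,i)=f_{1a}(y)\,f_{a1}(y\cdot i). \]
If $y$ and $y\cdot i$ are good, any other index $a'$ fixed by $i$ gives the same value, because $f_{aa'}(y)=f_{aa'}(y\cdot i)$. Extend $\tau$ to words by $\tau(y,ww')=\tau(y,w)\,\tau(y\cdot w,w')$, with value $1$ on the empty word. Suppose that all letters of $w$ fix $a$, and that $y\cdot w'$ is good for every prefix $w'$ of $w$. Then the product telescopes:
\begin{equation}\label{eq:telescope}
\tau(y,w)=f_{1a}(y)\,f_{a1}(y\cdot w).
\end{equation}

A move exchanges two subwords of length at most $8$ that have the same action and whose letters fix a common $a$. By \eqref{eq:telescope}, it preserves the value of $\tau$ provided that the at most $18$ chambers visited along these two subwords are good.

Now let $b$ and $y$ be independent and uniform. By Claim~\ref{claim:proj}, for every fixed word $w$ the chamber $y\cdot w$ is good with probability $1-\eps$. Define $G(y)=\tau(y,\Omega)$. For a fixed word $w$ and letter $i$, we turn $i\Omega$ into $\Omega$ and take a union bound over the moves. This shows that
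\[ G(y\cdot w)=\tau(y\cdot w,i\Omega)=\tau(y\cdot w,i)\,G(y\cdot wi) \]
except with probability $O(M^2)\eps$. Apply this to each of the $O(M^2)$ letters of $\Omega_a$ in turn, and then use \eqref{eq:telescope}. Writing $z=y\cdot\Omega_a$, we get
\[ G(y)=\tau(y,\Omega_a)\,G(z)=f_{1a}(y)\,f_{a1}(z)\,G(z) \]
except with probability $O(M^4)\eps$.

Define $g(y_{c_a})=f_{a1}(z)G(z)$. By \eqref{eq:depends}, for each $b$ this is a well-defined function on the vertices of $F^{\bc}\cS$. Except with probability $O(M^4)\eps$, the chamber $y$ is good and $g(y_{c_a})=f_{a1}(y)G(y)$ for all three $a$. In that case $g(y_{c_a})g(y_{c_{a'}})^{-1}=f_{aa'}(y)$ for all $a,a'$. So some choice of $b$ gives $\err(f,g)=O(M^4)\eps$.
\end{proof}

\section{A GK decomposition that reduces errors}\label{sec:gk}

We decompose $F^{\bc}\cS$ using a second triple $\bt$. There is one piece for each vertex $\sigma$ of $F^{\bt}\cS$, obtained by conditioning on $\sigma$. After decoding $f$ on each piece, we record the shifts between overlapping pieces as a cochain $h$ on $F^{\bt}\cS$.

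The point is that $h$ can violate a triangle only if the decodings fail with \emph{constant} probability conditioned on that triangle. When $\bt$ is far from $\bc$ in the diagram, this conditional probability is concentrated. So $h$ violates a much smaller fraction of triangles than $f$ does.

\begin{lemma}\label{lem:gk}
Let $\bc,\bt$ be triples, and suppose that $H(\cS_\sigma,\bc)\le L$ for every face $\sigma$ of color $t_1$, $t_2$ or $t_3$. Then, with $C_0=4000\kappa^3$,
\[ H(\cS,\bc)\le C_0L+C_0L^2\lambda^2H(\cS,\bt). \]
Here one may always take $\lambda=1$, even if the triples overlap. If $\cup\bc$ and $\cup\bt$ are at distance at least $K\ge1$, one may take $\lambda=\rho^{K-1}$.
\end{lemma}

\begin{proof}
Write $u_a=x_{c_a}$ and $\sigma_i=x_{t_i}$. Let $T\subseteq T'\subseteq\cup\bt$, and let $\cE$ be an event determined by $u_1,u_2,u_3$ and $x_T$. Then
\begin{equation}\label{eq:sample}
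\big\|\Pr[\cE\mid x_{T'}]-\Pr[\cE\mid x_T]\big\|\le\lambda\sqrt{\Pr[\cE]} .
\end{equation}
For $\lambda=1$ this holds because conditional expectation does not increase variance. Otherwise, apply Lemma~\ref{lem:decay}(1) in the link of $x_T$ and average over $x_T$.

Let $f$ be a cochain on $F^{\bc}\cS$ with $\wt(\delta f)=\eps$. We may assume that $\eps\le1/(12\kappa L)$, since otherwise any $g$ will do.

\emph{Decoding the pieces.} Let $\eps(\sigma_i)$ be the probability, given $\sigma_i$, that $f$ violates $u_1u_2u_3$. For each $\sigma_i$ choose an optimal function $g_{\sigma_i}$ on the vertices of its piece. Let $\cB_i$ be the event that $f$ and $\delta g_{\sigma_i}$ differ on some edge of $u_1u_2u_3$. By assumption,
\begin{equation}\label{eq:B}
\Pr[\cB_i\mid\sigma_i]\le L\eps(\sigma_i),\qquad\text{and so}\qquad\Pr[\cB_i]\le L\eps .
\end{equation}

\emph{Comparing two pieces.} For $i<j$ put $\varphi_{ij}(u)=g_{\sigma_i}(u)^{-1}g_{\sigma_j}(u)$. Outside $\cB_i\cup\cB_j$ we have $\varphi_{ij}(u_1)=\varphi_{ij}(u_2)=\varphi_{ij}(u_3)$. Apply Lemma~\ref{lem:decay}(2) to $\varphi_{ij}(u_1)$ and $\varphi_{ij}(u_2)$, conditioned on $\sigma_i,\sigma_j$. It gives an element $h(\sigma_i,\sigma_j)\in\Gamma$ for which the event $\cD_{ij}=\{\varphi_{ij}(u_1)\ne h(\sigma_i,\sigma_j)\}$ satisfies
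\begin{equation}\label{eq:D}
\Pr[\cD_{ij}\mid\sigma_i,\sigma_j]\le\kappa\big(\Pr[\cB_i\mid\sigma_i,\sigma_j]+\Pr[\cB_j\mid\sigma_i,\sigma_j]\big),\qquad\text{and so}\qquad\Pr[\cD_{ij}]\le2\kappa L\eps .
\end{equation}
Setting $h(\sigma_j,\sigma_i)=h(\sigma_i,\sigma_j)^{-1}$ makes $h$ a cochain on $F^{\bt}\cS$.

\emph{The error of $h$.} By \eqref{eq:sample},
\begin{align*}
\|\eps(\sigma_i)-\eps\|&\le\lambda\sqrt\eps,\\
\big\|\Pr[\cB_i\mid\sigma_i,\sigma_j]-\Pr[\cB_i\mid\sigma_i]\big\|&\le\lambda\sqrt{L\eps},\\
\big\|\Pr[\cD_{ij}\mid\sigma_1,\sigma_2,\sigma_3]-\Pr[\cD_{ij}\mid\sigma_i,\sigma_j]\big\|&\le\lambda\sqrt{2\kappa L\eps},
\end{align*}
and the first two bounds also hold with $i$ and $j$ exchanged. Substituting into \eqref{eq:B} and \eqref{eq:D}, we get
\[ \Pr[\cD_{ij}\mid\sigma_1,\sigma_2,\sigma_3]\le2\kappa L\eps+\xi_{ij} \]
for a nonnegative random variable $\xi_{ij}$ with
\[ \|\xi_{ij}\|\le\big(2\kappa L+2\kappa\sqrt L+\sqrt{2\kappa L}\big)\lambda\sqrt\eps\le6\kappa L\lambda\sqrt\eps . \]

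We always have $\varphi_{12}(u_1)\varphi_{23}(u_1)=\varphi_{13}(u_1)$. So if $h$ violates $\sigma_1\sigma_2\sigma_3$, then conditioned on this triangle one of $\cD_{12},\cD_{23},\cD_{13}$ occurs with certainty. As $6\kappa L\eps\le\frac12$, this forces $\xi_{12}+\xi_{23}+\xi_{13}\ge\frac12$. Markov's inequality for the square of this sum gives
\[ \wt(\delta h)\le4\,(18\kappa L\lambda)^2\eps=1296\,\kappa^2L^2\lambda^2\eps . \]

\emph{Gluing.} Choose $\ell$ with $\err(h,\ell)\le H(\cS,\bt)\wt(\delta h)$, and put $\tilde g_{\sigma_i}(u)=g_{\sigma_i}(u)\ell(\sigma_i)$. Note that $\delta\tilde g_{\sigma_i}=\delta g_{\sigma_i}$. Suppose that none of $\cB_1,\cB_2,\cD_{12}$ occurs and that $h(\sigma_1,\sigma_2)=\ell(\sigma_1)\ell(\sigma_2)^{-1}$. Then $\tilde g_{\sigma_1}(u_a)=\tilde g_{\sigma_2}(u_a)$ for all $a$. These conditions fail with probability at most
\[ p=2L\eps+2\kappa L\eps+1296\,\kappa^2L^2\lambda^2H(\cS,\bt)\,\eps . \]
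Conditioned on $u_a$, the values $\tilde g_{\sigma_1}(u_a)$ and $\tilde g_{\sigma_2}(u_a)$ are functions of $x_{t_1}$ and of $x_{t_2}$. Lemma~\ref{lem:decay}(2), applied in the link of each $u_a$, gives a value $g(u_a)$ such that overall $\Pr[\tilde g_{\sigma_1}(u_a)\ne g(u_a)]\le\kappa p$. Therefore
\[ \err(f,g)\le\Pr[\cB_1]+3\kappa p\le\big(C_0L+C_0L^2\lambda^2H(\cS,\bt)\big)\eps . \qedhere\]
\end{proof}

\section{Coboundary expansion of the faces complex of a building}

In this section we prove the following theorem, and deduce Theorem~\ref{thm:main} from it.

\begin{theorem}\label{thm:colored}
There is an absolute constant $H_*$ such that $H(\cS,\bc)\le H_*$ for every building $\cS$ and every triple $\bc$.
\end{theorem}

\subsection{Proof roadmap}

\begin{enumerate}
\item \textbf{Periodic colors.} We define triples $\bt^j$ with spacing about $2^j$. We bound the loss of $\bt^j$ by that of $\bt^{j+1}$, using Lemma~\ref{lem:gk} with a very small $\lambda$.
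\item \textbf{Arbitrary colors.} One more use of Lemma~\ref{lem:gk}, with $\lambda=1$, compares any triple with a periodic triple of constant spacing.
\item \textbf{The entire complex.} We align the solutions for different triples using the Kneser complex of the colors.
\end{enumerate}

\subsection{Periodic colors}

Choose a root in each component of the diagram, and let the \emph{position} $p(s)$ of a color be its distance from the root. Positions of adjacent colors differ by one. By (B3), at most three colors of a component have the same position. For $j\ge0$ define $\bt^j=(t^j_1,t^j_2,t^j_3)$ by
\[ t^j_a=\big\{s\in I:\ p(s)\equiv(2a-1)2^j\pmod{6\cdot2^j}\big\}. \]

\begin{claim}\label{claim:periodic}
\begin{enumerate}
\item The sets $\cup\bt^j$ and $\cup\bt^{j+1}$ are at distance at least $2^j$.
\item Every component of $I\setminus t^j_a$ has at most $18\cdot2^j$ nodes.
\item There is an absolute constant $C_1\ge1$ such that $H(\cS_\sigma,\bt^j)\le L_j:=C_12^{16j}$ for every face $\sigma$ of color $t^{j+1}_a$.
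\end{enumerate}
\end{claim}

\begin{proof}
Positions in $\cup\bt^j$ are odd multiples of $2^j$, and positions in $\cup\bt^{j+1}$ are even multiples of $2^j$. This gives item 1. The positions in a component of $I\setminus t^j_a$ form an interval that misses a residue class modulo $6\cdot2^j$. This gives item 2.

For item 3, a component of $I\setminus t^{j+1}_a$ is a subtree with at most $N=36\cdot2^j$ nodes. The position of any of its nodes is the position of its node nearest to the root plus the distance between the two. So its pattern with respect to $\bt^j$ is determined by its Coxeter type, by the choice of that nearest node, and by that node's position modulo $6\cdot2^j$. There are $O(N)$ options for each. Hence $M(\cS_\sigma,\bt^j)=O(N^4)$, and Lemma~\ref{lem:cones} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colored}]
Let $H_j=H(\cS,\bt^j)$. By Lemma~\ref{lem:gk} and Claim~\ref{claim:periodic},
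\[ H_j\le C_0L_j+C_0L_j^2\,\rho^{2(2^j-1)}H_{j+1}. \]
The numbers $L_j$ grow exponentially, while $\rho^{2^j}$ decays doubly exponentially. So there is an absolute constant $j_0$ such that
\[ 2C_0L_jL_{j+1}\,\rho^{2(2^j-1)}\le1\qquad\text{for all }j\ge j_0 . \]
For such $j$, the bound $H_{j+1}\le2C_0L_{j+1}$ implies $H_j\le2C_0L_j$. When $2^j$ exceeds the rank of $\cS$, the sets $t^j_a$ are empty and $H_j=1$. Downward induction now gives $H_{j_0}\le2C_0L_{j_0}$.

Let $\bc$ be any triple, and let $\sigma$ have color $t^{j_0}_a$. The components of the diagram of $\cS_\sigma$ have at most $18\cdot2^{j_0}$ nodes, and there are only boundedly many patterns of this size. By Lemma~\ref{lem:cones}, $H(\cS_\sigma,\bc)\le L_*$ for an absolute constant $L_*$. Lemma~\ref{lem:gk}, with $\bt=\bt^{j_0}$ and $\lambda=1$, gives
\[ H(\cS,\bc)\le C_0L_*+2C_0^2L_*^2L_{j_0}=:H_* . \qedhere\]
\end{proof}

\subsection{From three colors to the entire complex}

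Let $\mathcal K$ be the Kneser complex of $P$. Its vertices are the $(r+1)$-subsets of $P$, and its faces are the families of pairwise disjoint subsets, with the uniform distribution. A random triangle of $F^r(\cS^P)$ is $\{x_c:c\in J\}$, where $J$ is a uniform triangle of $\mathcal K$ independent of $x$. The following claim is from \cite{DDswap}, and we recall its short proof in Appendix~\ref{app}.

\begin{claim}\label{claim:kneser}
If $|P|\ge6(r+1)$, then $\mathcal K$ is a $\frac15$-coboundary expander.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a cochain on $F^r(\cS^P)$ with $\wt(\delta f)=\eps$. For a triangle $J$ of $\mathcal K$, let $\eps_J$ be the probability that $f$ violates $\{x_c:c\in J\}$, so that $\E_J\eps_J=\eps$. By Theorem~\ref{thm:colored} there is a function $g_J$, on the faces with colors in $J$, whose error on $F^J\cS$ is at most $H_*\eps_J$.

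\emph{One function for each color.} For functions defined on the faces of color $c$, consider the pseudometric
\[ d_c(\varphi,\psi)=\min_{\gamma\in\Gamma}\Pr[\varphi(x_c)\ne\psi(x_c)\gamma]. \]
Suppose $J$ and $J'$ share an edge $\{c,e\}$. Whenever $\delta g_J$ and $\delta g_{J'}$ both agree with $f$ on $(x_c,x_e)$, the function $g_{J'}^{-1}g_J$ takes the same value at $x_c$ and at $x_e$. By Lemma~\ref{lem:decay}(2),
\begin{equation}\label{eq:share}
d_c(g_J,g_{J'})\le\kappa H_*(\eps_J+\eps_{J'}).
\end{equation}

Now choose $c$ uniformly, and choose two independent uniform triangles $J,J'$ containing it. Pick $e\in J\setminus\{c\}$ and $e'\in J'\setminus\{c\}$ at random, and then a uniform vertex $e''$ of $\mathcal K$ disjoint from $c\cup e\cup e'$. In the sequence
\[ J,\quad\{c,e,e''\},\quad\{c,e',e''\},\quad J', \]
consecutive triangles share an edge containing $c$. Each of the four is uniform, because the experiment is invariant under permutations of $P$. So \eqref{eq:share} gives $\E\,d_c(g_J,g_{J'})\le6\kappa H_*\eps$. For every $c$, fix the best $J'$ and let $g_c$ be the restriction of $g_{J'}$ to color $c$. Then
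\[ \E_J\sum_{c\in J}d_c(g_J,g_c)\le18\kappa H_*\eps . \]

\emph{Aligning the colors.} Let $\gamma_{J,c}$ attain the minimum in $d_c(g_J,g_c)$, and put
\[ f'(x_c,x_e)=g_c(x_c)^{-1}f(x_c,x_e)\,g_e(x_e). \]
Let $p_J$ be the probability that $f'(x_c,x_e)\ne\gamma_{J,c}\gamma_{J,e}^{-1}$ for some distinct $c,e\in J$. Then $p_J\le H_*\eps_J+\sum_{c\in J}d_c(g_J,g_c)$, so $\bar p=\E_Jp_J$ is at most $19\kappa H_*\eps$.

Let $h(c,e)$ be a most likely value of $f'(x_c,x_e)$, with ties broken so that $h$ is a cochain on $\mathcal K$. For every $J$ containing $c$ and $e$ we have $\Pr[f'(x_c,x_e)\ne h(c,e)]\le p_J$. If $p_J<\frac12$, then $h(c,e)=\gamma_{J,c}\gamma_{J,e}^{-1}$ on all edges of $J$, and so $h$ satisfies $J$. Hence $\wt(\delta h)\le2\bar p$. By Claim~\ref{claim:kneser} there is $\ell$ with $\dist(h,\delta\ell)\le10\bar p$.

Define $g(x_c)=g_c(x_c)\ell(c)$. Then $\delta g$ agrees with $f$ on every edge where $f'=h=\delta\ell$. Therefore $\dist(f,\delta g)\le11\bar p\le209\kappa H_*\eps$, and the theorem holds with $\beta_0=1/(209\kappa H_*)$.
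\end{proof}

\section{Swap expansion of bounded-degree complexes}

To use Theorem~\ref{thm:ltg} we need spectral expansion of the faces complex, without assuming that the field is large.

\begin{claim}\label{claim:spectral}
Let $N\ge2$, and let $\cS$ have rank at least $N(r+1)$. Then the graph underlying $F^r\cS$ has second eigenvalue at most $\kappa/(N-1)$.
\end{claim}

\begin{proof}
Let $\Phi$ be a function of mean zero on $r$-faces. Write $\Phi(x_c)=\Phi_0(c)+\Phi_1(x_c)$, where $\Phi_0(c)=\E_x\Phi(x_c)$. For a random disjoint pair $c,e$,
\[ \E[\Phi(x_c)\Phi(x_e)]=\E[\Phi_0(c)\Phi_0(e)]+\E[\Phi_1(x_c)\Phi_1(x_e)] . \]
The nontrivial normalized eigenvalues of the Kneser graph on $k$-subsets of an $n$-set, $n\geq 2k$, are at most $k/(n-k)$ in absolute value. So the first term is at most $\|\Phi_0\|^2/(N-1)$. For the second term, choose $N$ random pairwise disjoint sets $c_1,\dots,c_N$ of size $r+1$. By Lemma~\ref{lem:decay}(3),
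\[ N(N-1)\,\E[\Phi_1(x_c)\Phi_1(x_e)]\le\E\Big[\Big(\sum_j\Phi_1(x_{c_j})\Big)^2\Big]\le\kappa N\|\Phi_1\|^2 . \]
The claim follows since $\|\Phi\|^2=\|\Phi_0\|^2+\|\Phi_1\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosys}]
Fix an absolute constant $N\ge6$ for which $\lambda=2\kappa/(N-1)$ satisfies $e\lambda\le\beta_0/96$, and let $C=N+2$. Let $Z$ be the $3$-skeleton of $F^rX$, with the induced weights. The link of a vertex or an edge $s$ of $Z$ is a skeleton of $F^r(X_{\cup s})$, and $X_{\cup s}$ is a building of rank at least $N(r+1)$. By Theorem~\ref{thm:main}, the vertex links of $Z$ are $\beta_0$-coboundary expanders. By Claim~\ref{claim:spectral}, its vertex and edge links have second eigenvalue at most $\lambda/2$.

Next, $Z$ is connected. Since $X$ is connected and its vertex links are buildings, any two top faces of $X$ are joined by a sequence of top faces in which consecutive ones share a face of codimension one. Inside each top face, the $r$-faces form a connected Kneser graph. So by Theorem~\ref{thm:trickle}, $Z$ is a $\lambda$-local spectral expander. Theorem~\ref{thm:ltg} now gives cosystolic expansion $\beta_1=\beta_0/96$.

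For the last assertion, let $f$ be a $\Gamma$-valued cocycle on $F^rX$. By Theorem~\ref{thm:main}, its restriction to each $F^r(X_v)$ is a coboundary $\delta g_v$. For an edge $uv$ of $X$ the complex $F^r(X_{uv})$ is connected, so $g_u^{-1}g_v$ is a constant $h(u,v)$ on it. The cochain $h$ is a cocycle on $X$, because $F^r(X_{uvw})$ is nonempty for every triangle $uvw$. By assumption $h=\delta\ell$ for some $\ell$, and then $g_u\ell(u)=g_v\ell(v)$ on $F^r(X_{uv})$. The link of an $r$-face $s$ is connected, so $g(s)=g_v(s)\ell(v)$ does not depend on the vertex $v$ of $X_s$. Every edge of $F^rX$ lies in some $F^r(X_v)$, and hence $f=\delta g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
We use the following result of \cite{DDL} (see also \cite{CL,BLM}). For every $m$ there are arbitrarily large $n$ for which some locally finite thick affine building of type $\tilde C_n$ has an infinite family of finite simplicial quotients, with the same links, that have no connected cover of degree $2,\dots,m$. On such a quotient every $m$-sheeted cover is trivial, which means that every $\Sym(m)$-valued cocycle is a coboundary. The vertex links are thick spherical buildings. Choose $n\ge C(r+1)$ and apply Theorem~\ref{thm:cosys}.
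\end{proof}

\appendix
\section{Outstanding proofs}\label{app}

\begin{proof}[Proof of Claim~\ref{claim:proj}]
The first two assertions of item 1 are immediate from the definition. By (B4), $\pi_s$ replaces the Weyl distance $w$ from $b$ by the shorter of $w$ and $ws$. In the dihedral group generated by $s$ and $t$, doing this alternately $m_{st}$ times takes every element to the identity, whichever generator comes first. So both alternating products send $y$ to the chamber of its $\{s,t\}$-residue whose Weyl distance is the shortest element of the coset. This chamber is unique by (B4).

For item 2, suppose that the probability of a pair $(b,y)$ is a function $\nu(w)$ of its Weyl distance $w$. This holds for an independent uniform pair. After applying $\pi_s$ to the second coordinate, a pair at distance $w$ has probability $\nu(w)+q_s\nu(ws)$ if $ws$ is longer than $w$, and $0$ otherwise. So the property is preserved. By (B2), every distribution with this property has uniform marginals.
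\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:word}]
It suffices to treat a connected diagram. In general we concatenate the words of the components, and first commute $i$ past the words of the other components.

For the finitely many exceptional types, let $\Omega$ be a reduced word for the longest element. This element has a reduced word beginning with any given letter $i$, and any two of its reduced words are connected by moves (the Matsumoto--Tits theorem \cite{AB}). So $i\Omega$ can be turned into $\Omega$, and the number of moves is bounded by an absolute constant.

A diagram of type $A$, $B$ or $D$ consists of a \emph{head} and a path $1,\dots,k$ with $m_{j,j+1}=3$. The head is one node $0$ in types $A$ and $B$, and two non-adjacent nodes $0,0'$ in type $D$. Head nodes are adjacent only to $1$. Let $z$ be the word $0$ or $00'$ that lists the head, and define
\[ R_0=z,\qquad R_j=j\,(j-1)\cdots1\;z\;1\cdots(j-1)\,j,\qquad\Omega=R_kR_{k-1}\cdots R_0 . \]

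Let $1\le i<j$. Commutations and the move $i(i+1)i\leftrightarrow(i+1)i(i+1)$ give
\[ i\,(j\cdots1)\to(j\cdots1)\,(i+1),\qquad(i+1)\,z\to z\,(i+1),\qquad(i+1)\,(1\cdots j)\to(1\cdots j)\,i . \]
So $iR_j$ can be turned into $R_ji$ by $O(j)$ moves.

A head letter commutes with $2,\dots,k$, and it passes through $1z1$ as follows:
\begin{align*}
\text{type }A:&\quad0101\to1011\to101\to1101\to1010,\\
\text{type }B:&\quad0101\to1010,\\
\text{type }D:&\quad0\,1\,0\,0'\,1\to1\,0\,1\,0'\,1\to1\,0\,0'\,1\,0',\quad\text{and symmetrically for }0'.
\end{align*}
So for $j\ge1$ a head letter passes through $R_j$ in $O(j)$ moves, and comes out as a head letter.

Thus a letter $i\ge1$ travels to the right until it is absorbed by the first letter of $R_i$, and a head letter travels until it is absorbed by $R_0$. This takes $O((k+1)^2)$ moves.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:kneser}]
Let $h$ be a cochain on $\mathcal K$. Choose a uniform vertex $o$. For every vertex $c$, independently choose a uniform vertex $m_c$ disjoint from $o\cup c$, and put $\ell(c)=h(c,m_c)h(m_c,o)$. For a uniform edge $\{c,e\}$, choose a uniform vertex $z$ disjoint from $o,m_c,c,e,m_e$. This is possible since $|P|\ge6(r+1)$.

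The vertex $z$ forms a triangle with each of the five edges of the closed walk $o,m_c,c,e,m_e,o$. If all five triangles are satisfied, then the product of $h$ along the walk is $1$, which says that $h(c,e)=\ell(c)\ell(e)^{-1}$. Each of the five triangles is uniform, by symmetry under permutations of $P$. Hence $\E\dist(h,\delta\ell)\le5\wt(\delta h)$.
\end{proof}

\end{document}
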